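\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\items}{\mathcal{M}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Truthful Best-of-Both-Worlds Allocations\\ with Asymptotically Optimal Ordinal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lotteries that allocate indivisible goods to $n$ equally entitled agents with additive valuations, without money. Ideally, such a lottery would be truthful, would be envy-free ex-ante, and would give every agent her maximin share (MMS) ex-post. We show that all three goals can be met if the MMS is computed with $n+o(n)$ bundles instead of $n$.

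Our main result is a lottery, samplable in expected polynomial time, that gives every item to every agent with probability exactly $\frac1n$, and gives every agent her full $1$-out-of-$(n+O(\sqrt n\log^3 n))$ MMS in every outcome. It is therefore truthful in expectation and ex-ante envy-free. Under either of these two requirements, the best earlier bound that we know of is $2n-1$ bundles. Under ex-ante proportionality alone it is $n+\tilde O(n^{2/3})$. The term $\sqrt n$ is optimal up to the logarithmic factor for all lotteries that are envy-free or proportional in the sense of stochastic dominance. The result follows from a general rounding theorem for fractional allocations with small entries, which preserves all marginals and avoids the usual loss of one item. We also show that no similar result holds for multiplicative approximation: for every $n\ge3$, ex-ante proportionality rules out a guarantee above $\frac9{10}$ of the MMS. This is tight for three agents.
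\end{abstract}

\section{Introduction}

A set $\items$ of $m$ indivisible items is to be divided among a set $\agents$ of $n\ge2$ agents. Agent $i$ has a nonnegative additive valuation $v_i$, so that $v_i(S)=\sum_{j\in S}v_i(j)$. The agents have equal entitlements and no payments are made. An \emph{allocation} $A=(A_1,\dots,A_n)$ consists of disjoint bundles, and a \emph{lottery} is a distribution over allocations. A \emph{best-of-both-worlds} (BoBW) result provides a lottery that is fair in expectation (ex-ante), and whose every outcome is fair as well (ex-post).

Babaioff, Ezra and Feige~\cite{BEF22} initiated the study of BoBW results in which the ex-post benchmark is the maximin share. They obtained half of it, together with the proportional share ex-ante. They asked how much closer to the maximin share one can get, and whether a truthful mechanism can offer a good ex-post share at all.

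On the ex-ante side there is an obvious candidate: give every item to every agent with probability $\frac1n$. Then no agent envies another, and no agent can change her expected value by lying. Many lotteries have these probabilities, and they differ greatly ex-post. One of them gives everything to a single random agent. A mechanism may use the reported valuations to choose among them without harming truthfulness. We determine, up to logarithmic factors, how many bundles must be added to the definition of the maximin share for some such lottery to guarantee it. The answer is $\sqrt n$.

\subsection{Terminology and Notation}

The \emph{proportional share} of agent $i$ is $v_i(\items)/n$. Her \emph{$1$-out-of-$d$ maximin share}~\cite{Budish11} is
\[
\MMS_i^d=\max_{(P_1,\dots,P_d)}\ \min_{t} v_i(P_t),
\]
where the maximum is over partitions of $\items$ into $d$ possibly empty bundles. Her \emph{maximin share} (MMS) is $\MMS_i^n$. It is not always possible to give all agents their MMS~\cite{KPW18}, and there are two standard relaxations. A \emph{multiplicative} guarantee gives each agent $\rho\cdot\MMS_i^n$ for some $\rho<1$. An \emph{ordinal} guarantee gives her $\MMS_i^d$ in full for some $d>n$.

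A \emph{fractional allocation} is a nonnegative matrix $x$ with $\sum_i x_{ij}\le1$ for every item $j$. A lottery \emph{implements} $x$ if its \emph{marginals} $\Pr[j\in A_i]$ are equal to $x_{ij}$. \emph{Equal division} is the fractional allocation with all entries $\frac1n$.

A lottery is \emph{ex-ante proportional} if $\E[v_i(A_i)]\ge v_i(\items)/n$ for all $i$, and \emph{ex-ante envy-free} if $\E[v_i(A_i)]\ge \E[v_i(A_{i'})]$ for all $i,i'$. Both notions have stronger versions based on stochastic dominance (SD). Call $T$ a \emph{top set} of $i$ if $T=\{j: v_i(j)\ge\tau\}$ for some $\tau$. The lottery is \emph{SD-proportional} if $\E|A_i\cap T|\ge|T|/n$, and \emph{SD-envy-free} if $\E|A_i\cap T|\ge\E|A_{i'}\cap T|$, for all $i,i'$ and all top sets $T$ of $i$.

A \emph{mechanism} maps reported valuations to a lottery. It is \emph{truthful in expectation} (TIE) if reporting her true valuation maximizes an agent's expected value, whatever the others report. A mechanism that always implements equal division is TIE and has all four ex-ante properties above. We write $\tilde O$ to hide factors polylogarithmic in $n$.

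\subsection{Previous BoBW Results for Maximin Shares}

Our starting point is the following multiplicative guarantee.

\begin{theorem}[\cite{BEF22}]\label{thm:BEF}
Every additive instance has an ex-ante proportional lottery that gives every agent at least half of her MMS ex-post.
\end{theorem}

Truthful mechanisms came later. Bu and Tao~\cite{BT} obtained a TIE mechanism with ratio $\frac1n$. Babaioff, Feige and Manaker Morag~\cite{BFM} improved the ratio to $\Theta(1/\log n)$, and Ma, Tao and Wang~\cite{MTW} improved it to $\frac16$. This line of work cannot approach the full MMS, since Babaioff and Frosh~\cite{BF-limits} showed that no TIE mechanism has a ratio above $\frac9{10}$ for any $n\ge3$.

Ezra and Garbuz~\cite{EG} showed that ordinal guarantees do become exact in the limit, if the only other requirement is ex-ante proportionality.

\begin{theorem}[\cite{EG}]\label{thm:EG}
Every additive instance has an ex-ante proportional lottery that gives every agent $i$ at least $\MMS_i^d$ ex-post, for $d=n+O(n^{2/3}\log^{1/3}n)$. It also has an ex-ante proportional lottery in which each agent gets her full MMS with probability $1-O((\log n/n)^{1/3})$.
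\end{theorem}

Their proof uses the standard reduction to instances in which all agents rank the items in the same order. This reduction preserves lower bounds on each agent's own value, but it does not preserve the marginals. It therefore provides neither envy-freeness nor truthfulness. Under either of these requirements, the best ordinal guarantee that we know of comes from the standard \emph{faithful} rounding~\cite{BCKM13,AFSV24,BEF22}, which gives each agent her fractional value up to one item. The short proof is in Appendix~\ref{app:proofs}.

\begin{proposition}[Folklore]\label{pro:baseline}
Equal division has an implementation, computable in polynomial time, that gives every agent $i$ at least $\MMS_i^{2n-1}$ ex-post.
\end{proposition}

Losing one item can cost a linear number of bundles, even if the agents are identical.

\begin{example}\label{ex:faithful}
Let $n$ be even. All agents agree that there are $n-1$ items of value $2$ and $n$ items of value $1$. Form $n-1$ bundles with one item of each kind, and one bundle with the last item. Assigning these bundles in a uniformly random order is a faithful implementation of equal division. Some agent always gets value $1$, although $\MMS_i^d=2$ for $d=\frac{3n}2-1$. Moving one small item to the poorest bundle removes the problem and leaves the marginals unchanged.
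\end{example}

\subsection{Our Contributions}

\subsubsection{Dominating Implementation}

Example~\ref{ex:faithful} shows that a rounding procedure has to respect the way in which an agent would combine items into bundles. We prove a rounding theorem that does so. For each agent $i$, fix a strict ranking of the items that is consistent with $v_i$.

\begin{definition}
A bundle $A$ \emph{dominates} a bundle $S$ for agent $i$ if there is an injection from $S$ to $A$ that maps each item to an item that $i$ ranks at least as high.
\end{definition}

Clearly, domination implies $v_i(A)\ge v_i(S)$. Suppose that each agent, ignoring all others, turns slightly less than her fractional bundle into a distribution over bundles that satisfy her. The next theorem says that all agents can then be satisfied together, provided that no agent holds a large fraction of any item.

\begin{theorem}[Dominating implementation]\label{thm:dom}
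There is an absolute constant $C$ with the following property. Let $\frac1n\le\delta\le1$ and $L=\lceil\log_2(nm)\rceil$, and suppose that $\varepsilon=CL^3\sqrt\delta$ is at most $\frac12$. Let $x$ be a fractional allocation with all entries at most $\delta$. For each agent $i$, let $D_i$ be a distribution over bundles such that
\[
\Pr_{S\sim D_i}[j\in S]\le(1-\varepsilon)\,x_{ij}\qquad\text{for every item } j .
\]
Then $x$ has an implementation in which, in every outcome, every agent $i$ gets a bundle that dominates some bundle in the support of $D_i$.
\end{theorem}

The agents' rankings may be unrelated, and the bundles may have any sizes.

\subsubsection{The Best-of-Both-Worlds Result}

Our main result applies Theorem~\ref{thm:dom} to equal division. The bound does not depend on the number of items.

\begin{theorem}\label{thm:main}
There is a sequence $k_n=O(\sqrt n\log^3n)$ such that every instance with $n$ additive agents has a lottery with the following properties.
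\begin{enumerate}
\item Every agent receives every item with probability exactly $\frac1n$.
\item In every outcome, every agent $i$ receives value at least $\MMS_i^{n+k_n}$.
\end{enumerate}
The lottery can be sampled in expected polynomial time. The resulting mechanism is TIE and SD-envy-free, and it is ex-ante envy-free and proportional.
\end{theorem}

The loss can also be placed on a few randomly chosen agents.

\begin{theorem}\label{thm:almostall}
Theorem~\ref{thm:main} remains true if property 2 is replaced by the following. In every outcome, all agents outside a uniformly random set of $\min\{k_n,n\}$ agents receive their full MMS, and each agent $i$ in this set receives at least $\MMS_i^{2n}$.
\end{theorem}

These results improve both rates in Theorem~\ref{thm:EG}, from $\tilde O(n^{2/3})$ to $\tilde O(n^{1/2})$ and from $\tilde O(n^{-1/3})$ to $\tilde O(n^{-1/2})$, and they add envy-freeness and truthfulness. The exponent $\frac12$ in Theorem~\ref{thm:main} is the right one, and not only for equal division.

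\begin{theorem}\label{thm:lower}
Let $k\ge0$ and $n\ge2(k+1)^2$. There is an additive instance with $n$ agents in which no SD-proportional lottery, and no SD-envy-free lottery, gives every agent $i$ at least $\MMS_i^{n+k}$ ex-post. Moreover, no mechanism whose marginals depend only on the agents' rankings of the items has this guarantee on all instances.
\end{theorem}

It is natural to ask for a multiplicative analogue of Theorem~\ref{thm:main}, with a ratio that tends to $1$. Without an ex-ante requirement such ratios are attainable (see Section~\ref{sec:related}). They are not attainable once ex-ante proportionality is required, even if incentives are ignored.

\begin{proposition}\label{pro:nine}
For every $n\ge3$ and $\rho>\frac9{10}$ there is an additive instance in which some allocation gives all agents their MMS, but no ex-ante proportional lottery gives all agents a $\rho$ fraction of their MMS ex-post.
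\end{proposition}

For $n=3$ this matches the $\frac9{10}$ guarantee of Babaioff and Frosh~\cite{BF-few}. It is strictly below the ratio $\frac{11}{12}$ that can be achieved for three agents by a single allocation~\cite{FN22}. The instance has the same form as the one behind the $\frac9{10}$ bound for TIE mechanisms in~\cite{BF-limits}, which builds on~\cite{LTWZ}: identical agents with one exception, and $n+5$ items. The new point is that ex-ante proportionality alone forces this loss. Theorem~\ref{thm:lower} and Proposition~\ref{pro:nine} are proved in Appendix~\ref{app:proofs}.

\subsection{Additional Related Work}\label{sec:related}

Budish~\cite{Budish11} obtained the $1$-out-of-$(n+1)$ share in a model that allows the supply of items to be violated. With exact supply and no ex-ante requirement, the sufficient number of bundles was reduced to $\lfloor3n/2\rfloor$~\cite{HSS22}, to $4\lceil n/3\rceil$~\cite{AGST24}, and to $n+O(\sqrt{n\log n})$~\cite{EG}. See~\cite{FG-red} for more recent work on that problem, which we do not aim to improve. For multiplicative guarantees without an ex-ante requirement, the ratio $\frac79$ is attainable for every $n$~\cite{HZ}. The optimal ratio tends to $1$ as $n$ grows, as shown by Feige and Grinberg~\cite{FG-large} and independently by Lin, Liu, Tao, Wu and Zhang (see the account in~\cite{BF-limits}).

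Aziz, Freeman, Shah and Vaish~\cite{AFSV24} combine SD-envy-freeness with ex-post envy-freeness up to one item. For chores, Lin, Wu and Zhou~\cite{LWZ} combine ex-ante proportionality with asymptotically exact ordinal guarantees.

Several ingredients of our proof come from earlier work. Replacing an item by an item from the preceding group is the grouping technique of bin packing~\cite{FL81,KK82}. Ezra and Garbuz~\cite{EG} use it for BoBW lotteries, with groups that are common to all agents, and they select the agents' bundles jointly by a discrepancy argument. We follow this outline. Our sampling lemma combines the Gram--Schmidt walk~\cite{BDGL} with repeated halving in the style of~\cite{LSV86}. The main new ingredient deals with groups that differ from agent to agent. It passes rounding errors to other agents along an electrical flow, and it bounds this flow through the decomposition in Lemma~\ref{lem:kernel}.

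\section{Preliminaries}

We write $\one$ for the all-ones vector and $\one_j$ for the $j$-th unit vector. Inequalities between vectors hold coordinatewise. The \emph{mass} of a nonnegative vector is the sum of its entries. In statements about running time, values are integers given in binary and we count arithmetic operations.

We use the Birkhoff--von Neumann theorem in the following form. Suppose that the edges of a bipartite graph have nonnegative weights, with total exactly $1$ at each left vertex and at most $1$ at each right vertex. Then one can sample in polynomial time a matching that covers the left side and contains each edge with probability equal to its weight.

To implement a fractional allocation, it suffices to stay below it.

\begin{lemma}\label{lem:topup}
Let $x$ be a fractional allocation, and consider a lottery with marginals $z\le x$. Then $x$ can be implemented by drawing from this lottery and handing out some of the unallocated items.
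\end{lemma}

\begin{proof}
Item $j$ is unallocated with probability $p_j=1-\sum_i z_{ij}\ge\sum_i(x_{ij}-z_{ij})$. When this happens, give it to agent $i$ with probability $(x_{ij}-z_{ij})/p_j$.
\end{proof}

\subsection{Joint Sampling}

We need to draw one choice for each of several agents, without changing the distribution of any single choice. Part (b) of the next lemma would also hold for independent draws. Part (a) would not, since its bound does not depend on the number of agents. The proof is in Appendix~\ref{app:sampling}.

\begin{lemma}\label{lem:sampling}
Let $\Omega_1,\dots,\Omega_k$ be finite probability spaces, and let $\xi_i:\Omega_i\to\R^p$ satisfy $\E\xi_i=0$ and $\|\xi_i\|_2\le1$. One can sample in polynomial time a tuple $(\omega_1,\dots,\omega_k)$, with each $\omega_i$ distributed as in $\Omega_i$, such that the following hold.
\begin{enumerate}
\item[(a)] For all $u\in\R^p$, $U\ge\|u\|_2$ and $s>0$,
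\[
\Pr\Big[\Big|\sum_i\ip{u}{\xi_i(\omega_i)}\Big|\ge s\Big]\le2\exp\Big(-\frac{s^2}{800\,U^2}\Big).
\]
\item[(b)] For all functions $f_i:\Omega_i\to[0,b]$, all $B\ge\sum_i\E f_i$ and all $0<s\le2B$,
\[
\Pr\Big[\Big|\sum_i\big(f_i(\omega_i)-\E f_i\big)\Big|\ge s\Big]\le2\exp\Big(-\frac{s^2}{800\,bB}\Big).
\]
\end{enumerate}
\end{lemma}

\section{Main Result: Equal Division with Almost Full Shares}

We first prove Theorem~\ref{thm:dom}. Theorems~\ref{thm:main} and~\ref{thm:almostall} are derived from it in Section~\ref{sec:shares}.

\subsection{Proof Overview}

The algorithm has four phases.
\begin{enumerate}
\item For each agent separately, we group the items into \emph{classes}, and replace each item of her random bundle by a request for any item from a class of better items. To make room, we discard a small part of her distribution.
\item We draw the requests of all agents, in batches. A request is spread fractionally over its class. Each batch uses some items more than expected and others less. The later agents make up for this by shifting weight within their own classes.
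\item The result is a fractional matching between requests and items, which we round without loss.
\item We hand out the remaining items so that the marginals become exactly $x$.
\end{enumerate}

To see where the bound comes from, ignore logarithmic factors. If Phase 1 discards probability $\theta$, then no agent ever asks for more than a $\delta/\theta$ fraction of an item. With independent draws, the load on an item would fluctuate by $\sqrt{\delta/\theta}$, and the best choice of $\theta$ would give $\varepsilon\approx\delta^{1/3}$. Phase 2 brings the fluctuation down to $\delta/\theta$, the contribution of a single agent, and this gives $\varepsilon\approx\delta^{1/2}$. The shifts of weight are linear in the sampling errors, so they have almost no effect on the marginals. The main work is to show that they are small.

\subsection{The Algorithm and Its Analysis}\label{sec:algorithm}

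Set
\[
K=10^4,\qquad C=3K,\qquad \lambda=KL^3\sqrt\delta,\qquad \theta=\frac\lambda L,\qquad q=\frac{3L}\theta .
\]
Thus $\varepsilon=3\lambda$ and $\frac2n\le\lambda\le\frac16$. The analysis depends on the ratio
\begin{equation}\label{eq:beta}
\beta=\frac{q\delta}{\lambda}=\frac{3}{K^2L^4}.
\end{equation}
A \emph{level} is a number $\ell\in\{0,\dots,L-1\}$, and we let $a_\ell=2^\ell\theta/(1-\lambda)$.

\medskip
{\bf Phase 1:} Forming classes and requests.

A \emph{class} $c$ has a level $\ell(c)$ and a nonnegative vector $\mu_c\in\R^{\items}$ of mass $a_{\ell(c)}$. Each agent $i$ will have her own finite set $\cl_i$ of classes. A \emph{request} of agent $i$ is a pair $(S,\gamma)$, where $S$ is in the support of $D_i$ and $\gamma$ maps $S$ to $\cl_i$. We require that for each $j\in S$, agent $i$ ranks all items in the support of $\mu_{\gamma(j)}$ at least as high as $j$.

\begin{lemma}\label{lem:classes}
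For each agent $i$ there are a set $\cl_i$ of classes, a random request $(S,\gamma)$, and random variables $(Y_c)_{c\in\cl_i}$ determined by the request, such that:
\begin{enumerate}
\item $\sum_{c\in\cl_i}\mu_c(j)\le(1-2\lambda)x_{ij}$ for every item $j$;
\item $Y_c\ge|\gamma^{-1}(c)|/a_{\ell(c)}$ and $\E Y_c=1$ for every $c\in\cl_i$;
\item $|\cl_i|\le q$, and $\sum_{c\in\cl_i}Y_c\le q$ always.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $D_i$ as a piecewise constant function $S(\omega)$ of a uniform point $\omega\in[0,1)$. List each bundle from its best item to its worst, and say that the items in positions $2^\ell,\dots,2^{\ell+1}-1$ are at level $\ell$. Since $2^L\ge2m$, every item of the bundle has a level.

We discard points in rounds $\ell=0,\dots,L-1$. Round $\ell$ considers the points that have not been discarded and satisfy $|S(\omega)|\ge2^\ell$. If their measure is at most $\theta$, all of them are discarded. Otherwise we discard measure exactly $\theta$, choosing the points for which the item in position $2^\ell$ is ranked highest. The set $\Omega$ of points that survive all rounds has measure at least $1-L\theta=1-\lambda$.

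Fix a level $\ell$ that occurs in some surviving bundle. Round $\ell$ then discarded measure exactly $\theta$. We form \emph{blocks} of pairs $(j,\omega)$, measured by counting measure on $j$ times length on $\omega$.
\begin{itemize}
\item Block $0$ contains the pairs in which $\omega$ was discarded in round $\ell$ and $j$ is one of the first $2^\ell$ items of $S(\omega)$. Its measure is $2^\ell\theta$.
\item The pairs in which $\omega\in\Omega$ and $j$ is at level $\ell$ in $S(\omega)$ have total measure at most $2^\ell$. Sort them by the rank of $j$, best first, and then by $\omega$. Cut them into consecutive blocks $1,\dots,r$, each of measure $2^\ell\theta$, except that the last may be smaller. Here $r\le\lceil1/\theta\rceil\le2/\theta$.
\end{itemize}
For $1\le t\le r$, every item of block $t-1$ is ranked at least as high as every item of block $t$. For $t\ge2$ this follows from the sorting. For $t=1$, take $(j',\omega')$ in block $0$ and $(j,\omega)$ in block $1$. Then $j'$ is at least as high as the item in position $2^\ell$ of $S(\omega')$. By the discarding rule, that item is at least as high as the item in position $2^\ell$ of $S(\omega)$, which is at least as high as $j$.

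For $t=0,\dots,r-1$ create a class $c=(\ell,t)$ of level $\ell$. Let $\mu_c(j)$ be the measure of the pairs in block $t$ that contain item $j$, divided by $1-\lambda$. The mass of $\mu_c$ is $a_\ell$. To draw a request, choose $\omega$ uniformly from $\Omega$, let $S=S(\omega)$, and let $\gamma(j)=(\ell,t-1)$ if $(j,\omega)$ is in block $t$ of level $\ell$. By the previous paragraph this is a valid request.

Every pair $(j,\omega)$ in a block has $j\in S(\omega)$, and no pair is in two blocks, even at different levels. Hence $\sum_c\mu_c(j)\le\frac{1-3\lambda}{1-\lambda}x_{ij}\le(1-2\lambda)x_{ij}$.

Let $Z_c=|\gamma^{-1}(c)|/a_{\ell(c)}$. A block of level $\ell$ has measure at most $2^\ell\theta$, and $\Omega$ has measure at least $1-\lambda$, so $\E Z_c\le1$. Thus $Y_c=Z_c+1-\E Z_c$ satisfies property 2. A bundle has at most $2^\ell$ items at level $\ell$, so $\sum_cZ_c\le L/\theta$. There are at most $2L/\theta$ classes, and property 3 follows.
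\end{proof}

For a set $J$ of agents, let $\cl(J)$ be the disjoint union of their sets of classes, and let $\cl_\ell(J)$ consist of those of level $\ell$. The expected load that $J$ places on the items at level $\ell$ is
\[
b_\ell^J=\sum_{c\in\cl_\ell(J)}\mu_c .
\]
By property 1, each agent contributes at most $\delta$ to each coordinate of this vector, and $\sum_\ell b_\ell^{\agents}\le(1-2\lambda)\one$.

\medskip
{\bf Phase 2a:} Dividing the agents into batches.

The agents that come after a batch must carry enough weight to absorb its error.

\begin{lemma}\label{lem:batches}
The agents can be partitioned into possibly empty batches $J_1,\dots,J_L$ such that, with $J_{>t}=\bigcup_{t'>t}J_{t'}$,
\[
b_\ell^{J_t}\le4\big(b_\ell^{J_{>t}}+\lambda\one\big)\qquad\text{for all $t$ and $\ell$.}
\]
\end{lemma}

\begin{proof}
Place each agent independently in batch $t<L$ with probability $2^{-t}$, and in batch $L$ with the remaining probability $2^{1-L}$. If $X$ is a sum of independent variables with values in $[0,\delta]$, then $\E e^{X/\delta}\le e^{2\E X/\delta}$ and $\E e^{-X/\delta}\le e^{-\E X/(2\delta)}$. By Markov's inequality, each of the events $X>2\E X+\lambda$ and $X<(\E X-\lambda)/2$ has probability at most $e^{-\lambda/(2\delta)}\le e^{-KL/2}$.

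Fix $t,\ell,j$, and let $X=b_\ell^{J_t}(j)$ and $X'=b_\ell^{J_{>t}}(j)$. If $t<L$ then $\E X=\E X'$, so outside two of these events we have $X\le2\E X+\lambda\le4X'+3\lambda$. If $t=L$ then $\E X\le2^{1-L}\le\frac2n\le\lambda$, so outside one event we have $X\le3\lambda$. There are at most $2L^2m\le2^{3L}$ events in total, so the random partition works with probability at least $\frac12$.
\end{proof}

Fix such a partition.

\medskip
{\bf Phase 2b:} Drawing the requests and correcting the loads.

For a set $J$ of agents define the symmetric $m\times m$ matrices
\[
\Lambda_J=\sum_{c\in\cl(J)}\Big(\mathrm{diag}(\mu_c)-\frac{\mu_c\mu_c^{\top}}{a_{\ell(c)}}\Big),
\qquad G_J=(\lambda I+\Lambda_J)^{-1}.
\]
The matrix $\Lambda_J$ is the Laplacian of a weighted graph on the items, in which two items are joined if an agent of $J$ has them in a common class. The term $\lambda I$ represents the spare capacity of the items.

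The next lemma is the key to the analysis. For each level, it splits a column of $G_J$ into two parts. The first part meets little load of that level, and the second has small Euclidean norm.

\begin{lemma}\label{lem:kernel}
The matrix $G_J$ exists, has nonnegative entries, and has row sums $1/\lambda$. For every item $j$ and level $\ell$, we can write $G_J\one_j=g_\ell+h_\ell$, where
\[
g_\ell\ge0,\qquad \ip{g_\ell}{b_\ell^J+\lambda\one}=1,\qquad \|h_\ell\|_2\le\frac1\lambda\sqrt{\frac{\delta}{a_\ell}} .
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_J$ and $G=G_J$, and let $R_\ell=\sum_{c\in\cl_\ell(J)}\mu_c\mu_c^\top/a_\ell$. Then $R_\ell\one=b_\ell^J$ and $\Lambda\one=0$. We have
\[
I-\Lambda=\Big(I-\mathrm{diag}\Big(\sum_{\ell'}b_{\ell'}^J\Big)\Big)+\sum_{\ell'}R_{\ell'} ,
\]
and every term on the right has nonnegative entries. So both $I-\Lambda$ and $I-\Lambda-R_\ell$ are nonnegative with row sums at most $1$. For any such matrix $P$, the matrix $(1+\lambda)I-P$ has the nonnegative inverse $\sum_{r\ge0}P^r/(1+\lambda)^{r+1}$. Hence $G$ and $G_\ell=(\lambda I+\Lambda+R_\ell)^{-1}$ exist and are nonnegative. From $\Lambda\one=0$ we get $G\one=\one/\lambda$. As $G$ is also symmetric, its operator norm is at most $1/\lambda$.

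We use the identity $G=G_\ell+GR_\ell G_\ell$. Let $g_\ell=G_\ell\one_j\ge0$ and $h_\ell=GR_\ell g_\ell$. Since $(\lambda I+\Lambda+R_\ell)\one=b_\ell^J+\lambda\one$ and $G_\ell$ is symmetric, $\ip{g_\ell}{b_\ell^J+\lambda\one}=\ip{\one_j}{\one}=1$. Next,
\[
R_\ell\, g_\ell=\sum_{c\in\cl_\ell(J)}\ip{\mu_c}{g_\ell}\,\frac{\mu_c}{a_\ell}.
\]
The coefficients $\ip{\mu_c}{g_\ell}$ are nonnegative and sum to $\ip{b_\ell^J}{g_\ell}\le1$. Each $\mu_c$ has mass $a_\ell$ and entries at most $\delta$, so $\|\mu_c\|_2\le\sqrt{\delta a_\ell}$. Therefore $\|R_\ell g_\ell\|_2\le\sqrt{\delta/a_\ell}$, and the bound on $h_\ell$ follows.
\end{proof}

The algorithm keeps a vector $\nu_c$ for each class, initially equal to $\mu_c$. It maintains the invariant
\begin{equation}\label{eq:inv}
\tfrac12\mu_c\le\nu_c\le\tfrac32\mu_c,\qquad\text{and $\nu_c$ has mass $a_{\ell(c)}$.}
\end{equation}
Let $s_\ell=3q\sqrt{\delta a_\ell}$. For $t=1,\dots,L$, \emph{stage} $t$ does the following.
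\begin{enumerate}
\item For $i\in J_t$, define the following vector in $(\R^{\items})^L$ as a function of her request:
\[
\xi_i=\Big(\frac1{s_\ell}\sum_{c\in\cl_\ell(\{i\})}(Y_c-1)\,\nu_c\Big)_{\ell=0,\dots,L-1}.
\]
Draw the requests of the agents in $J_t$ by Lemma~\ref{lem:sampling} with these vectors.
\item Compute the \emph{excess} $w=\sum_{c\in\cl(J_t)}(Y_c-1)\nu_c$ and the \emph{potential} $\phi=G_{J_{>t}}w$.
\item The stage \emph{succeeds} if $\|\phi\|_\infty\le\frac1{4L}$. In that case, for every $c\in\cl(J_{>t})$ and every item $j$, set
\begin{equation}\label{eq:update}
\nu_c(j)\ \leftarrow\ \nu_c(j)-\mu_c(j)\Big(\phi_j-\frac{\ip{\mu_c}{\phi}}{a_{\ell(c)}}\Big).
\end{equation}
Otherwise the stage \emph{fails}, and no vector is changed.
\end{enumerate}

Update~\eqref{eq:update} preserves the mass of $\nu_c$ and changes $\nu_c(j)$ by at most $\mu_c(j)/(2L)$. So invariant~\eqref{eq:inv} holds throughout. The vectors in step 1 meet the conditions of Lemma~\ref{lem:sampling}. Indeed, they have mean zero because $\E Y_c=1$. They have norm at most $1$ because $\|\nu_c\|_2/s_{\ell(c)}\le\frac1{2q}$ and $\sum_{c\in\cl_i}|Y_c-1|\le2q$.

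\begin{lemma}\label{lem:success}
Given any history of the earlier stages, a stage fails with probability at most $\eta=2^{-10L}$.
\end{lemma}

\begin{proof}
Consider stage $t$. The history determines the vectors $\nu_c$. Fix an item $j$, and take $g_\ell,h_\ell$ from Lemma~\ref{lem:kernel} with $J=J_{>t}$. Let $w_\ell=\sum_{c\in\cl_\ell(J_t)}(Y_c-1)\nu_c$. Then
\[
\phi_j=\sum_\ell\ip{G_J\one_j}{w_\ell}=\sum_\ell\ip{h_\ell}{w_\ell}+\sum_\ell\ip{g_\ell}{w_\ell}.
\]

The first sum on the right equals $\sum_{i\in J_t}\ip{u}{\xi_i}$ for $u=(s_\ell h_\ell)_\ell$. By Lemma~\ref{lem:kernel}, $\|s_\ell h_\ell\|_2\le3q\delta/\lambda=3\beta$, so $\|u\|_2^2\le9L\beta^2$. By Lemma~\ref{lem:sampling}(a) and~\eqref{eq:beta}, the sum has absolute value at least $\frac1{8L}$ with probability at most
\[
2\exp\Big(-\frac1{64L^2\cdot800\cdot9L\beta^2}\Big)\le2e^{-50L}.
\]

The second sum equals $\sum_{i\in J_t}(f_i-\E f_i)$, where $f_i=\sum_{c\in\cl_i}Y_c\ip{g_{\ell(c)}}{\nu_c}\ge0$. Lemma~\ref{lem:kernel} gives $\|g_\ell\|_1\le1/\lambda$, so $f_i\le q\cdot\frac{3\delta}2\cdot\frac1\lambda\le2\beta$. By~\eqref{eq:inv} and Lemmas~\ref{lem:batches} and~\ref{lem:kernel},
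\[
\sum_{i\in J_t}\E f_i\le\frac32\sum_\ell\ip{g_\ell}{b_\ell^{J_t}}\le6\sum_\ell\ip{g_\ell}{b_\ell^{J}+\lambda\one}=6L .
\]
By Lemma~\ref{lem:sampling}(b), the second sum has absolute value at least $\frac1{8L}$ with probability at most
\[
2\exp\Big(-\frac1{64L^2\cdot800\cdot2\beta\cdot6L}\Big)=2\exp\Big(-\frac{K^2L}{1843200}\Big)\le2e^{-50L}.
\]
A union bound over the items gives failure probability at most $4me^{-50L}\le\eta$.
\end{proof}

Let $\mathcal E$ be the event that all stages succeed, so $\Pr[\mathcal E]\ge1-L\eta$. The algorithm restarts Phase 2b until $\mathcal E$ occurs. From now on $\nu_c$ denotes the final vector of class $c$. This is also its vector at the time when the request of its owner was drawn.

\begin{proposition}\label{pro:loads}
On the event $\mathcal E$ we have $\sum_{c\in\cl(\agents)}Y_c\nu_c\le\one$. Moreover, $\E[Y_c\nu_c\mid\mathcal E]\le(1+\lambda)\mu_c$ for every class $c$.
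\end{proposition}

\begin{proof}
Consider the sum of $Y_c\nu_c$ over the classes whose owners have been processed, plus the sum of the current vectors $\nu_c$ over all other classes. Initially it is at most $(1-2\lambda)\one$. In a successful stage $t$, drawing the requests adds $w$ to it, and update~\eqref{eq:update} subtracts $\Lambda_{J_{>t}}\phi$. The net change is $w-\Lambda_{J_{>t}}\phi=\lambda\phi$, which is at most $\frac\lambda{4L}$ in each coordinate. This proves the first claim.

For the second claim, consider one run of Phase 2b, without conditioning on $\mathcal E$. Given the history before a stage, we have $\E w=0$ and hence $\E\phi=0$. Also, in every outcome,
\[
\|\phi\|_\infty\le\frac{\|w\|_\infty}\lambda\le\frac{n\cdot2q\cdot\frac32\delta}\lambda=3n\beta\le n .
\]
So the product of $\phi_j$ with the indicator that the stage succeeds has expectation at most $n\eta$ in absolute value. Summing~\eqref{eq:update} over the stages gives $\E\nu_c\le(1+2Ln\eta)\mu_c$. The vector $\nu_c$ is determined before the stage in which $Y_c$ is drawn, and $Y_c$ has conditional mean $1$. Thus $\E[Y_c\nu_c]=\E\nu_c$. As $Y_c\nu_c\ge0$ and $L,n\le2^L$,
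\[
\E[Y_c\nu_c\mid\mathcal E]\le\frac{1+2Ln\eta}{1-L\eta}\,\mu_c\le(1+2^{-L})\mu_c\le(1+\lambda)\mu_c .\qedhere
\]
\end{proof}

{\bf Phase 3:} Matching requests to items.

Let $(S_i,\gamma_i)$ be the request of agent $i$. Create a \emph{slot} $(i,j)$ for every $j\in S_i$, and join it to each item $j'$ with weight $\nu_c(j')/a_{\ell(c)}$, where $c=\gamma_i(j)$. By~\eqref{eq:inv}, each slot has total weight $1$. At most $Y_ca_{\ell(c)}$ slots use class $c$, so by Proposition~\ref{pro:loads} each item has total weight at most $1$. Draw a matching by the Birkhoff--von Neumann theorem, and give each agent the items matched to her slots.

\medskip
{\bf Every agent gets a dominating bundle.} All slots are matched, to distinct items. Slot $(i,j)$ is matched to an item in the support of $\nu_{\gamma_i(j)}$, which by~\eqref{eq:inv} is the support of $\mu_{\gamma_i(j)}$. Agent $i$ ranks this item at least as high as $j$. So her bundle dominates $S_i$, which is in the support of $D_i$.

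\medskip
{\bf The marginals are below $x$.} The probability that agent $i$ gets item $j$ in Phase 3 satisfies
\begin{equation}\label{eq:marginals}
z_{ij}\le\sum_{c\in\cl_i}\E[Y_c\nu_c(j)\mid\mathcal E]\le(1+\lambda)(1-2\lambda)x_{ij}\le(1-\lambda)x_{ij}.
\end{equation}

{\bf Phase 4:} Completing the marginals.

Apply Lemma~\ref{lem:topup}. Adding items preserves domination, and the resulting lottery implements $x$. This proves Theorem~\ref{thm:dom}.\qed

\subsection{From Domination to Maximin Shares}\label{sec:shares}

Two issues remain. Theorem~\ref{thm:dom} depends on $\log m$, and maximin partitions are NP-hard to compute. The next two lemmas, proved in Appendix~\ref{app:proofs}, deal with them.

\begin{lemma}\label{lem:merge}
In polynomial time one can partition $\items$ into at most $9n^3$ packs with the following property. For every agent $i$ and every $3\le d\le2n$, the packs can be divided into $d-2$ bundles, each worth at least $\MMS_i^d$ to her.
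\end{lemma}

\begin{lemma}\label{lem:compute}
Given $v_i$ and $1\le d\le2n$, one can compute in polynomial time a distribution over bundles of value at least $\MMS_i^d$ that contains each item with probability at most $(1+\frac1n)/d$.
\end{lemma}

Define
\[
\varepsilon_n=C\lceil\log_2(9n^4)\rceil^3\sqrt{\frac2n}+\frac6n,\qquad k_n=\lceil2n\varepsilon_n\rceil=O(\sqrt n\log^3n).
\]

\begin{proposition}\label{pro:general}
Let $d_1,\dots,d_n\in[n,2n]$ be integers such that $W=\sum_i1/d_i$ is at most $1-\varepsilon_n$. Then the fractional allocation $x_{ij}=1/(Wd_i)$ has an implementation that gives every agent $i$ at least $\MMS_i^{d_i}$ ex-post. It can be sampled in expected polynomial time.
\end{proposition}

\begin{proof}
Since $W\ge\frac12$, we have $\varepsilon_n\le\frac12$, $n\ge12$ and $\frac1{2n}\le x_{ij}\le\frac2n$. Treat the packs of Lemma~\ref{lem:merge} as items. An original item is allocated with the same probabilities as its pack, so it suffices to implement $x$ on the packs. For this instance and $\delta=\frac2n$, the parameter $\varepsilon$ of Theorem~\ref{thm:dom} is at most $\varepsilon_n-\frac6n$.

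Apply Lemma~\ref{lem:compute} to the packs with $d=d_i-2$. We obtain a distribution $D_i$ over bundles whose value is at least the share $\MMS_i^{d_i}$ of the original instance. Its marginals are at most
\[
\frac{1+\frac1n}{d_i-2}\le\frac{1+\frac6n}{d_i}\le\Big(1+\frac6n\Big)(1-\varepsilon_n)\,x_{ij}\le(1-\varepsilon)\,x_{ij}.
\]
So Theorem~\ref{thm:dom} gives the required implementation.

We turn to the running time. Each $D_i$ has polynomial support, and Phase 1 cuts $[0,1)$ at polynomially many further points. So each agent has an explicit polynomial list of possible requests. Phases 2a and 2b take polynomial time per attempt, and each attempt succeeds with probability at least $\frac12$. Thus the outcome of Phase 3 can be sampled in expected polynomial time.

Phase 4 needs exact marginals, which we obtain as follows. Draw $n^6$ independent outcomes of Phase 3, and let $\hat z$ be the marginals of the uniform lottery over this list. By~\eqref{eq:marginals}, $x_{ij}-z_{ij}\ge\lambda x_{ij}\ge n^{-2}$. By Hoeffding's inequality, $\hat z\le x$ with probability at least $1-9n^4e^{-2n^2}\ge\frac12$. Repeat until this holds, and apply Lemma~\ref{lem:topup} to the uniform lottery over the list. Whichever list is accepted, the final marginals are exactly $x$.
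\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:almostall}]
If $\varepsilon_n>\frac12$ then $k_n>n$, and Proposition~\ref{pro:baseline} gives both theorems. So assume that $\varepsilon_n\le\frac12$, and hence $k_n\le n$.

For Theorem~\ref{thm:main}, apply Proposition~\ref{pro:general} with $d_i=n+k_n$ for all $i$. Then $W\le1/(1+2\varepsilon_n)\le1-\varepsilon_n$, and $x$ is equal division.

For Theorem~\ref{thm:almostall}, choose $k_n$ agents uniformly at random. Let $d_i=2n$ for these agents and $d_i=n$ for the others. Then $W=1-\frac{k_n}{2n}\le1-\varepsilon_n$, so Proposition~\ref{pro:general} applies. For each choice, $x$ allocates every item fully. By symmetry, its average over the choices is equal division.

In both cases the marginals are $\frac1n$ whatever the agents report. This gives truthfulness in expectation and the ex-ante properties.
\end{proof}

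\section{Discussion}

Truthfulness and ex-ante fairness each cost a constant fraction of the MMS, however many agents there are. We have shown that, measured in bundles, they together cost only $\tilde O(\sqrt n)$. The result is asymptotic. Our constants are large, and Theorem~\ref{thm:main} improves on Proposition~\ref{pro:baseline} only for very large $n$. We do not know whether the factor $\log^3n$ can be removed.

\subsection{Other Fairness Guarantees}

An ordinal guarantee does not imply a multiplicative one, so Theorem~\ref{thm:main} does not subsume Theorem~\ref{thm:BEF}. For SD-proportional lotteries the two kinds of guarantee are in fact incompatible. The proof of Theorem~\ref{thm:lower} shows that such a lottery that guarantees $\MMS_i^{n+k}$ may have to leave some agent with at most a $\frac{2k+2}n$ fraction of her MMS. The lower bound does not cover lotteries that are only ex-ante envy-free or proportional, and for these, fewer than $\sqrt n$ additional bundles may be enough.

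\subsection{Incentives}

Under equal division, an agent's expected value is the same for all her reports. She still has a reason to be truthful, because the ex-post guarantee refers to her own report and holds whatever the others do.

When $\varepsilon_n\le\frac12$, the incentive can be made strict by using a scoring rule (see~\cite{MT10,FWVP24} for such ideas). For nonzero reports, let $y_i=v_i/\|v_i\|_2$, let $\bar y$ be the average of these vectors, and set
\[
x_{ij}=\frac1n+\frac{y_{ij}-\bar y_j}{n^2}.
\]
By~\eqref{eq:marginals}, the lottery of Phase 3 in the proof of Theorem~\ref{thm:main} has marginals at most $\frac1n-\frac1{n^2}$. Lemma~\ref{lem:topup}, applied to the original items, completes it to an implementation of $x$. By the Cauchy--Schwarz inequality, $x$ is envy-free, and the true valuation is the unique best report up to scaling.

The main question that we leave open is whether some TIE mechanism guarantees $\MMS_i^{n+k}$ with $k=o(\sqrt n)$. By Theorem~\ref{thm:lower}, its marginals would have to depend on cardinal values.

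\subsection{Extension to Unequal Entitlements}

Suppose that the agents have entitlements $b_i>0$ that sum to $1$. The \emph{AnyPrice share} $\mathrm{APS}_i(b)$ is the largest $t$ for which some distribution over bundles of value at least $t$ contains each item with probability at most $b$~\cite{BEF24}. Applying Theorem~\ref{thm:dom} with $x_{ij}=b_i$ gives the following.

\begin{corollary}
Suppose that $\varepsilon=C\lceil\log_2(nm)\rceil^3\sqrt{\max_ib_i}$ is at most $\frac12$. There is a TIE mechanism that gives each item to agent $i$ with probability exactly $b_i$, and gives her at least $\mathrm{APS}_i((1-\varepsilon)b_i)$ in every outcome.
\end{corollary}

The corresponding ex-ante proportional result in~\cite{EG} has a cube root in place of our square root. Unlike ours, its bound does not depend on $n$ and $m$.

\appendix

\section{Remaining Proofs}\label{app:proofs}

\subsection{The Impossibility Results}

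\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $n-1$ large items and $n+2k+1$ small items, so $m=2(n+k)$. Valuation $v$ gives value $3$ to each large item and $2$ to each small one. Valuation $v'$ gives value $m$ to each large item and $1$ to each small one. The two valuations rank the items in the same way. One \emph{special} agent has valuation $v'$, and all others have $v$.

Consider an allocation that gives every agent her $1$-out-of-$(n+k)$ share. Under $v$ this share is at least $4$, as the items can be split into $n+k$ pairs. So each of the other agents gets at least two items, and the special agent gets at most $2k+2$.

Since $(k+1)(2k+3)=2(k+1)^2+k+1\le n+2k+1$, the small items contain $k+1$ disjoint bundles of size $2k+3$. Together with the large items, these show that the share under $v'$ is at least $2k+3$. Hence the special agent must get a large item.

In an SD-proportional lottery, each of the other agents gets at least $\frac{n-1}n$ large items in expectation. This leaves at most $\frac{n-1}n<1$ for the special agent, a contradiction. In an SD-envy-free lottery, each of the other agents would get at least one large item in expectation, which is also impossible. Finally, consider a mechanism whose marginals depend only on rankings. When everyone reports $v$, some agent gets fewer than one large item in expectation. This remains true when she alone reports $v'$, so the guarantee fails on that instance.

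For the remark in the discussion, take the same instance with any $n$ and $k$. The MMS of the special agent is at least $n$. In an SD-proportional lottery she sometimes gets no large item. If the other agents get their $1$-out-of-$(n+k)$ shares, her value is then at most $2k+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nine}]
Choose $0<\tau<\frac12$ with $9+2\tau<10\rho$. There are eight \emph{core} items, with the values below, and $n-3$ \emph{extra} items. The function $u$ is used only in the analysis.
\[
\begin{array}{c|cccccccc}
\text{item}&1&2&3&4&5&6&7&8\\\hline
u&7&6&6&3&3&3&1&1\\
v&7+\tau&6&6&3+\tau&3&3&1&1\\
v'&8&5&5&4&3&3&1&1
\end{array}
\]
There are $n-1$ \emph{regular} agents with valuation $v$, who value each extra item at $20$. The \emph{special} agent has valuation $v'$ and values each extra item at a large number $Q$.

The bundles $\{1,4\},\{2,5,7\},\{3,6,8\}$ show that the MMS under $v$ is at least $10$. The bundles $\{1,7,8\},\{2,3\},\{4,5,6\}$ show the same for $v'$. Any partition into $n$ bundles has three bundles without an extra item. The poorest of them is worth at most $10$ under $v'$, and at most $10+\frac{2\tau}3$, hence at most $10$, under $v$. So every agent has MMS exactly $10$. All agents get their MMS if the special agent takes $\{1,4\}$, two regular agents take $\{2,5,7\}$ and $\{3,6,8\}$, and the others take one extra item each.

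Now consider an allocation that gives every agent at least $10\rho$, and let $S$ be the bundle of the special agent. We claim that one of the following holds:
\begin{enumerate}
\item[(i)] $S$ consists of a single extra item;
\item[(ii)] $v(S)\ge10+\tau$ and $v'(S)\le12$.
\end{enumerate}
At least three agents get no extra item. A regular agent among them has $u$-value at least $10$, and the core has $u$-value $30$. If three regular agents get no extra item, they take the whole core. Every other agent then gets exactly one extra item, and (i) holds.

Otherwise the special agent and two regular agents get only core items. Then $u(S)\le10$ and $v'(S)\ge10$. Observe that
\[
v'(S)=u(S)+|S\cap\{1,4\}|-|S\cap\{2,3\}|\le12 .
\]
If $S$ avoided $\{1,4\}$, it would have to avoid $\{2,3\}$ as well, and then $v'(S)\le8$. So $S$ meets $\{1,4\}$. Suppose that $u(S)\le9$. Then $S$ contains exactly one of items $1$ and $4$, contains neither $2$ nor $3$, and has $u(S)=9$. So $S$ is $\{1,7,8\}$ or $\{4,5,6\}$. The remaining $u$-values are $(6,6,3,3,3)$ or $(7,6,6,1,1)$, and neither list can be split into two parts of value at least $10$. Hence $u(S)=10$, and (ii) holds.

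Suppose that an ex-ante proportional lottery is supported on such allocations, and let $p$ be the probability of case (ii). The regular agents get their proportional shares, so
\[
20-p(10-\tau)\le\E[v(S)]\le\frac{v(\items)}n=20-\frac{30-2\tau}n .
\]
Thus $p\ge p_0$, where $p_0=\frac1n\cdot\frac{30-2\tau}{10-\tau}>\frac3n$. For $n=3$ this is already a contradiction. For $n>3$, the expected value of the special agent is at most $(1-p_0)Q+12$. Her proportional share exceeds $(1-\frac3n)Q$. Since $p_0$ does not depend on $Q$, this is a contradiction for large $Q$.
\end{proof}

\subsection{The Auxiliary Results}

\begin{proof}[Proof of Proposition~\ref{pro:baseline}]
Add items of value zero so that $n$ divides $m$. Cut the ranking of each agent into consecutive groups of $n$ items. Create a slot for each group, joined to each of its items with weight $\frac1n$. The Birkhoff--von Neumann theorem gives an implementation of equal division in which each agent gets one item from each of her groups.

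Let $y_1\ge\dots\ge y_m$ be the item values of agent $i$. She gets at least $\sum_{t\ge1}y_{tn}\ge\frac1n\sum_{r\ge n}y_r$. In a partition into $2n-1$ bundles, at least $n$ bundles contain none of her first $n-1$ items. Hence $\sum_{r\ge n}y_r\ge n\cdot\MMS_i^{2n-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
Let $r=4n^2$. If $m\le r$, make each item a pack. Otherwise let $T_i$ consist of the $r$ best items of agent $i$. Let $\sigma_i=v_i(\items\setminus T_i)$, and let $\tau_i$ be her largest value for an item outside $T_i$.

Make each item of $\bigcup_iT_i$ a pack. Add the other items one by one to an open pack. As soon as some agent $i$ values this pack above $\sigma_i/r$, close it and open a new one. Each agent causes at most $r$ closings, so there are at most $2nr+1\le9n^3$ packs. The set $\items\setminus T_i$ is a union of packs, and each of them is worth at most $\sigma_i/r+\tau_i$ to agent $i$.

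Fix $i$ and $d$, and take a partition that attains $\MMS_i^d$. Some bundle has at least $r/d\ge d$ items of $T_i$, and some bundle has value at least $\sigma_i/d$ outside $T_i$. Remove two bundles, including these. Replace each remaining bundle $P$ by the union of three parts:
\begin{itemize}
\item the items of $P\cap T_i$;
\item one unused item of $T_i$ from the removed bundles, which is worth at least $\tau_i$;
\item unused packs outside $T_i$, added one at a time until their value is at least $v_i(P\setminus T_i)-\tau_i$.
\end{itemize}
The new bundle is worth at least $v_i(P)$. Its third part uses value at most $v_i(P\setminus T_i)+\sigma_i/r$. These bounds sum to at most $\sigma_i-\sigma_i/d+d\sigma_i/r\le\sigma_i$, so the packs do not run out. Leftover packs can be added to any bundle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
We use the standard multiplicative weights method. Let $\alpha=\frac1{4n}$ and $T=\lceil d\ln(2m)/\alpha^2\rceil$. To test an integer $t$, start with price $p_j=1$ for each item, and repeat the following step $T$ times. Using the fully polynomial approximation scheme for the minimum knapsack problem, find a bundle $S$ with $v_i(S)\ge t$ whose price is within a factor $1+\alpha$ of the minimum. If no such bundle exists, or if $p(S)>(1+\alpha)p(\items)/d$, reject $t$. Otherwise record $S$ and multiply the prices of its items by $1+\alpha$.

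A value $t\le\MMS_i^d$ is never rejected, because some bundle of a maximin partition costs at most $p(\items)/d$. Suppose that $t$ is not rejected, and that item $j$ is in $N_j$ of the recorded bundles. Comparing its final price with the final total price gives
\[
(1+\alpha)^{N_j}\le m\exp\big(T\alpha(1+\alpha)/d\big).
\]
Since $\ln(1+\alpha)\ge\frac\alpha{1+\alpha}$, it follows that $N_j/T\le(1+\alpha)(1+2\alpha)/d\le(1+\frac1n)/d$.

The value $0$ is accepted and $v_i(\items)+1$ is rejected. Binary search finds an accepted $t$ such that $t+1$ is rejected, and then $t\ge\MMS_i^d$. Output the uniform distribution over the bundles recorded for $t$.
\end{proof}

\section{Joint Sampling by the Gram--Schmidt Walk}\label{app:sampling}

We use the following theorem of Bansal, Dadush, Garg and Lovett.

\begin{theorem}[\cite{BDGL}]\label{thm:GS}
Given vectors $y_1,\dots,y_N$ of Euclidean norm at most $1$, one can sample in polynomial time signs $\sigma_1,\dots,\sigma_N\in\{-1,1\}$ such that for every vector $z$,
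\[
\E\exp\Big(\sum_e\sigma_e\ip{z}{y_e}\Big)\le\exp\big(20\|z\|_2^2\big).
\]
\end{theorem}

Multiplying all signs by one independent uniform sign preserves this bound. So we may assume that each $\sigma_e$ is uniform.

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $h=\lceil\log_2k\rceil$, and draw $2^h$ independent samples from each $\Omega_i$. We halve the samples in rounds $r=h,h-1,\dots,1$. At the start of round $r$, each index $i$ holds $2^r$ samples, which we split into ordered pairs. For a pair $e=(\omega,\omega')$ held by $i$, let
\[
y_e=\frac1{\sqrt8}\big(\xi_i(\omega)-\xi_i(\omega'),\ 2\cdot\one_e\big),
\]
where the second part has one coordinate for each pair of the round. Then $\|y_e\|_2\le1$. Apply Theorem~\ref{thm:GS} to all pairs of the round together. Keep $\omega$ if $\sigma_e=1$, and keep $\omega'$ otherwise. Let $\omega_i$ be the last sample held by $i$. Given the past, every sample survives a round with probability $\frac12$. So $\omega_i$ is distributed as a uniformly chosen initial sample, that is, as in $\Omega_i$.

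\medskip
{\bf Part (a).} Let $X_r$ be $2^{-r}$ times the sum of $\ip{u}{\xi_i(\omega)}$ over all indices $i$ and all their samples $\omega$, at the time when each index holds $2^r$ samples. We need to bound $X_0$. The variable $X_h$ is a sum of $k2^h\le4^h$ independent terms with mean zero and absolute value at most $2^{-h}U$. By Hoeffding's lemma, $\E e^{tX_h}\le e^{t^2U^2/2}$ for all real $t$. Also,
\[
X_{r-1}-X_r=2^{-r}\sum_e\sigma_e\ip{u}{\xi_i(\omega)-\xi_i(\omega')}.
\]
Theorem~\ref{thm:GS} with $z=(\sqrt8\,t2^{-r}u,0)$ bounds the conditional expectation of $e^{t(X_{r-1}-X_r)}$ by $\exp(160\cdot4^{-r}t^2U^2)$. Multiplying over the rounds gives $\E e^{tX_0}\le e^{200t^2U^2}$. Markov's inequality with $t=\pm s/(400U^2)$ proves (a).

\medskip
{\bf Part (b).} By scaling we may assume that $b=1$. Define $F_r$ in the same way as $X_r$, with $f_i(\omega)$ in place of $\ip{u}{\xi_i(\omega)}$, and let $\bar F=\sum_i\E f_i$. For a pair $e=(\omega,\omega')$ held by $i$, let $\Delta_e=f_i(\omega)-f_i(\omega')$. Then $F_{r-1}-F_r=2^{-r}\sum_e\sigma_e\Delta_e$. Since $\Delta_e^2\le f_i(\omega)+f_i(\omega')$, we have $\sum_e\Delta_e^2\le2^rF_r$. Theorem~\ref{thm:GS} with $z=(0,\sqrt2\,t2^{-r}\Delta)$ gives
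\[
\E\big[e^{tF_{r-1}}\mid\text{the past}\big]\le\exp\big((t+40\cdot2^{-r}t^2)F_r\big)\qquad\text{for all real }t .
\]
Fix $|t|\le\frac1{200}$, and define $t_0=t$ and $t_r=t_{r-1}+40\cdot2^{-r}t_{r-1}^2$. By induction, $t\le t_r\le t+160t^2$ and $|t_r|\le2|t|$. Applying the last display for $r=1,\dots,h$ gives $\E e^{tF_0}\le\E e^{t_hF_h}$.

The variable $F_h$ has mean $\bar F$ and is a sum of independent terms in $[0,1]$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
\[
\E e^{t_hF_h}\le\exp\big((t_h+t_h^2)\bar F\big)\le\exp\big((t+164t^2)\bar F\big).
\]
Thus $\E e^{t(F_0-\bar F)}\le e^{200t^2B}$. Take $t=\pm s/(400B)$, which is allowed because $s\le2B$. Markov's inequality proves (b).
\end{proof}

\end{document}
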